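\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\let\ge=\geqslant
\let\le=\leqslant
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\UD}{\mathbb{D}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\BF}{\mathfrak{BF}}
\newcommand{\PGF}{\mathfrak{PGF}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sw}{\mathsf{S}}
\newcommand{\Scl}{\mathfrak{S}}
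\newcommand{\di}{\mathrm{d}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Step}[1]{\medskip\noindent\textsc{Step~#1.}}

\begin{document}

\title[The embedding problem for inhomogeneous branching processes]{Parametric representation of Bernstein functions: the embedding problem for inhomogeneous branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which laws occur as transition probabilities of time-inhomogeneous one-dimensional branching processes in continuous time, on a discrete and on a continuous state space. A probability generating function occurs if and only if its coefficients satisfy an explicit sequence of polynomial inequalities. A non-constant Bernstein function occurs if and only if a sequence of its higher Schwarzian derivatives is non-negative. In both cases there is exactly one embedding of a canonical form, in which the jumps come in increasing order of size. For Bernstein functions this gives a one-to-one parametric representation by a Loewner-type equation with a monotone driving function, together with an inversion formula. No moment conditions are imposed, and the dependence on time is only assumed to be continuous.
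\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A one-dimensional branching process in continuous time is encoded by a family of holomorphic self-maps. These are probability generating functions if the state space is discrete, and Bernstein functions if it is continuous. The \emph{embedding problem} goes in the opposite direction. One is given a single map, that is, the law of the population after one unit of time, and has to decide whether some process produces it.

For \emph{time-homogeneous} processes this is a question about fractional iteration; see Harris~\cite{Har}, Karlin and McGregor~\cite{KM}, and Grey~\cite{Grey}. Goryainov \cite{Gor93,Gor02} found criteria for it, in particular in terms of the Koenigs function, as well as necessary conditions on the first few coefficients.

In the \emph{time-inhomogeneous} case, iteration is replaced by Loewner Theory. This point of view was introduced by Goryainov~\cite{Gor96} for discrete states. For continuous states, inhomogeneous processes were obtained as scaling limits by Bansaye and Simatos~\cite{BS} and constructed by Fang and Li~\cite{FL}. Gumenyuk, Hasebe and P\'erez \cite{GHP1,GHP2} identified inhomogeneous branching processes with reverse evolution families of Bernstein functions, and described the vector fields that drive the absolutely continuous ones. Their results give the differential equation of the theory, but they do not say which functions can be reached by it. In classical Loewner Theory the corresponding question is answered by the parametric representation theorem, going back to~\cite{Loe23}: up to normalization, the reachable maps are exactly the univalent ones. See~\cite{Gum} for the same question in other semigroups. For branching processes univalence is not sufficient.

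The inhomogeneous embedding problem for Markov chains with finitely many states was studied by Goodman~\cite{Goo} and Johansen~\cite{Joh}. Johansen characterized the embeddable matrices as the non-singular limits of products of nearly identical factors. Explicit conditions are difficult to obtain already for three states~\cite{JR}. The earlier work closest to ours is Johansen's preprint~\cite{JohB} of 1973. According to its opening summary, which is the only part we have seen, it poses the problem for discrete-state branching processes without deaths and carries most of the finite-state results over to them. We therefore claim no novelty for the idea of describing embeddability by such limits. We do not know of an earlier explicit criterion, or of a canonical embedding, for either state space.

The purpose of this paper is to solve the problem explicitly for both state spaces. The main results are the following.

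\medskip
\begin{description}
\item[Theorem~\ref{T:disc}] a generating function $\sum p_nz^n$ is embeddable if and only if $p_1>0$ and an explicit sequence of polynomial inequalities holds, the first two being
\[
p_1p_3\ge p_2^2,\qquad p_1^2p_4+p_2^3\ge 2p_1p_2p_3 ;
\]
it is then produced by exactly one process with unit branching rate in which the number of children is a non-random, non-decreasing function of time, never equal to one;\smallskip

\item[Corollary~\ref{C:body}] for every $N$, the exact range of $(p_0,\dots,p_N)$ over all inhomogeneous branching processes;\smallskip

\item[Theorem~\ref{T:cont}] a non-constant Bernstein function $v$ is embeddable if and only if its higher Schwarzian derivatives $\Sw_n[v]$, defined in Section~\ref{SS:Schw}, are all non-negative, and also if and only if
\[
\frac1{v(\zeta)}=\beta+\alpha\lim_{t\to\infty}\frac{u_t(1)}{u_t(\zeta)},\qquad
\frac{\partial u_t}{\partial t}=1-e^{-\xi(t)u_t},\quad u_0(\zeta)=\zeta,
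\]
where $\alpha>0$, $\beta\ge0$, and $\xi$ is a non-increasing function satisfying one integral test;\smallskip

\item[Theorem~\ref{T:uniq}] the triple $(\alpha,\beta,\xi)$ is unique and is recovered from $v$ by an inversion formula, so that the above representation is a L\'evy--Khintchine formula for composition;\smallskip

\item[Corollaries~\ref{C:entire} and~\ref{C:ggc}] no non-affine entire function is embeddable, whereas every non-zero generalized gamma convolution is a transition probability of a continuous-state branching process.
\end{description}
\medskip

The proofs rest on a sorting phenomenon. The vector fields $L_n=z^{n+1}\partial_z$ satisfy $[L_m,L_n]=(n-m)L_{m+n}$, and the coefficient is positive for $n>m$. Because of this, a product of their forward flows can be rearranged in the order of increasing~$n$ without any flow having to run backwards. The outcome recalls Loewner's description of totally positive matrices by ordered elementary factors~\cite{Loe55}. This settles the discrete case. The continuous case is obtained from it by a limit, and the main difficulty is to show that nothing is lost in jumps of vanishing size.

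\section{Preliminaries}
This section fixes the notation and states the known results that we use.

\subsection{Bernstein functions and generating functions}\label{SS:BF}
Let $\UD:=\{z:|z|<1\}$ and $\UH:=\{\zeta:\operatorname{Re}\zeta>0\}$. A \textsl{Bernstein function} is a smooth function $v\colon(0,\infty)\to[0,\infty)$ with completely monotone derivative. Those that are not identically zero extend to holomorphic self-maps of~$\UH$ and form a semigroup $\BF$ under composition. A non-constant Bernstein function has positive derivative on $(0,\infty)$. A sequence of Bernstein functions that is bounded at one point has a subsequence converging locally uniformly in~$\UH$ to a Bernstein function. In particular, pointwise convergence on $(0,\infty)$ implies convergence of all derivatives. See \cite[Chapter~3]{SSV}.

By $\PGF$ we denote the semigroup of self-maps $F(z)=\sum_{n\ge0}p_nz^n$ of~$\UD$ with $p_n\ge0$, $\sum p_n\le1$ and $F\not\equiv1$.

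\smallskip\noindent\textbf{Convention.} The triple $(\U,D,o)$ stands either for $(\BF,\UH,1)$ or for $(\PGF,\UD,0)$. Primes denote derivatives in the complex variable.

\subsection{Reverse evolution families}
A \textsl{topological reverse evolution family} in~$\U$ is a family $(v_{s,t})_{0\le s\le t}\subset\U$ which depends continuously on $(s,t)$ in the topology of locally uniform convergence and satisfies $v_{s,s}=\id$ and $v_{s,t}\circ v_{t,u}=v_{s,u}$. It is \textsl{absolutely continuous} if for every $z\in D$ there is a locally integrable function $k_z$ with $|v_{s,u}(z)-v_{s,t}(z)|\le\int_t^uk_z(r)\,\di r$ whenever $s\le t\le u$.

The infinitesimal generators of $\BF$ are the functions~\cite{Sil}
\begin{equation}\label{E:genBF}
\phi(\zeta)=-q+a\zeta+b\zeta^2+\int_0^\infty\big(e^{-x\zeta}-1+x\zeta\mathbf 1_{(0,1)}(x)\big)\,\pi(\di x),
\end{equation}
where $a\in\R$, $q,b\ge0$ and $\pi$ is a measure with $\int\min\{x^2,1\}\,\pi(\di x)<\infty$. Those of $\PGF$ are
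\begin{equation}\label{E:genPGF}
\phi(z)=qz+\sum_{n\ge0,\,n\ne1}\alpha_n(z-z^n),\qquad q,\alpha_n\ge0,\quad\sum\alpha_n<\infty .
\end{equation}

\begin{result}[{\cite[Sections 3.1, 3.2, 4.1, 4.2]{GHP2}}]\label{T:A}\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item The topological reverse evolution families in $\BF$ are exactly the families of Laplace exponents, $\mathbb E[e^{-\zeta Z_t}\mid Z_s=x]=e^{-xv_{s,t}(\zeta)}$, of branching processes on $[0,\infty]$ with weakly continuous transition kernels. Those in $\PGF$ are exactly the families of generating functions of such processes on $\{0,1,\dots,\infty\}$.
\item Let $\phi\colon D\times[0,\infty)\to\C$ be measurable in~$t$, let each $\phi(\cdot,t)$ be an infinitesimal generator of~$\U$, and let $t\mapsto\max_K|\phi(\cdot,t)|$ be locally integrable for every compact $K\subset D$. Then the problem
\[
\partial_sv_{s,t}(z)=\phi\big(v_{s,t}(z),s\big)\quad\text{for a.e. }s\in[0,t],\qquad v_{t,t}(z)=z,
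\]
has a unique solution, and $(v_{s,t})$ is an absolutely continuous reverse evolution family in~$\U$.
\end{enumerate}
\end{result}

\subsection{Embeddability}
\begin{definition}
A map $v\in\U$ is \textsl{embeddable} if $v=v_{0,1}$ for some topological reverse evolution family in~$\U$.
\end{definition}

By an affine change of time, every member $v_{s,t}$ of such a family is embeddable. So by Theorem~\ref{T:A}, the embeddable maps describe precisely the transition probabilities of inhomogeneous branching processes. The next notion is modelled on~\cite{Joh}.

\begin{definition}\label{D:array}
A non-constant $v\in\U$ is \textsl{infinitely factorizable} if there are maps $v_{k,i}\in\U$, $1\le i\le m_k$, with the following properties, where $V_{k,i}:=v_{k,i}\circ\dots\circ v_{k,1}$ and $V_{k,0}:=\id$. As $k\to\infty$, we have $\max_i|v_{k,i}-\id|\to0$ and $V_{k,m_k}\to v$ locally uniformly in~$D$; and all the points $V_{k,i}(o)$ lie in a compact subset of~$D$.
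\end{definition}

\begin{remark}\label{R:array}
Every embeddable map is infinitely factorizable: take $v_{k,i}:=v_{1-i/k,\,1-(i-1)/k}$, $1\le i\le k$. These factors are non-constant for large~$k$, and hence so is their composition $v_{0,1}$.
\end{remark}

\section{Ordered factorization of power series}\label{S:series}
In this section we prove the sorting property and deduce the necessary conditions for embeddability.

\subsection{The coordinates $c_n$}
Let $\A$ be the group of real formal power series $f=z+a_2z^2+a_3z^3+\cdots$ under composition, with coefficientwise convergence. We write $f\preceq g$ if the series $g-f$ has non-negative coefficients. For $n\ge1$ and $c\in\R$ put
\[
E_{n,c}(z):=z(1-ncz^n)^{-1/n}=z+cz^{n+1}+\cdots .
\]
This is the flow of $z^{n+1}\partial_z$. Its coefficients are non-negative multiples of powers of~$c$, and
\begin{equation}\label{E:E}
\frac1{E_{n,c}^{\,n}}=\frac1{z^{n}}-nc,\qquad E_{n,c}'=(E_{n,c}/z)^{n+1},\qquad \partial_cE_{n,c}=E_{n,c}^{\,n+1}.
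\end{equation}
Here and below, such exponents denote ordinary powers.

Given $f\in\A$, define series $G_n=z+c_nz^{n+1}+\cdots$ and numbers $c_n=c_n(f)$ recursively by
\begin{equation}\label{E:alg}
G_1:=f,\qquad G_{n+1}:=E_{n,-c_n}\circ G_n=G_n\,(1+nc_nG_n^n)^{-1/n}.
\end{equation}
Then
\begin{equation}\label{E:fact}
f=E_{1,c_1}\circ\dots\circ E_{n,c_n}\circ G_{n+1}=E_{1,c_1}\circ E_{2,c_2}\circ E_{3,c_3}\circ\cdots .
\end{equation}
These are the usual canonical coordinates of the second kind on~$\A$; for this group and its Lie algebra see e.g.~\cite{BB}. By~\eqref{E:fact}, $a_{n+1}-c_n$ is a polynomial in $c_1,\dots,c_{n-1}$. Hence the factorization is unique, and $c_n$ is a polynomial in $a_2,\dots,a_{n+1}$:
\begin{gather*}
c_1=a_2,\qquad c_2=a_3-a_2^2,\qquad c_3=a_4-2a_2a_3+a_2^3,\\
c_4=a_5-2a_2a_4-\tfrac32a_3^2+4a_2^2a_3-\tfrac32a_2^4,\quad\dots
\end{gather*}
Replacing $f(z)$ by $f(rz)/r$ multiplies $c_n$ by~$r^n$. Consider the closed set
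\[
\A^+:=\{f\in\A: c_n(f)\ge0\text{ for all }n\ge1\}.
\]
Since $G_n=E_{n,c_n}\circ E_{n+1,c_{n+1}}\circ\cdots$, we have
\begin{equation}\label{E:dom}
z\preceq G_{n+1}\preceq G_n\preceq f\quad\text{and}\quad E_{n,c_n}\preceq f\qquad\text{for }f\in\A^+ .
\end{equation}

\subsection{The sorting property}
Let $f\in\A$, and let $X=\sum_{k\ge1}x_kz^{k+1}$ be a real formal series. Since $B_n:=G_n^{n+1}/G_n'=z^{n+1}+\cdots$, there are unique numbers $d_n=d_n(f,X)$ such that
\begin{equation}\label{E:dn}
\frac{X\circ f}{f'}=\sum_{n\ge1}d_nB_n .
\end{equation}

\begin{proposition}\label{P:sort}\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item The derivative of the polynomial $c_n$ at $f$ in the direction $X\circ f$ equals $d_n(f,X)$.
\item There are universal polynomials $P_{n,k}$ with non-negative coefficients such that
\[
d_n(f,X)=x_n+\sum_{k<n}P_{n,k}(c_1,\dots,c_{n-1})\,x_k .
\]
\item Let $f_t\in\A$, $0\le t\le T$, have absolutely continuous coefficients and satisfy $\partial_tf_t=X_t\circ f_t$ a.e., where $X_t=\sum_{k\ge1} x_k(t)z^{k+1}\succeq0$. If $f_0\in\A^+$, then $f_t\in\A^+$ and $c_n(f_t)\ge c_n(f_0)+\int_0^tx_n(s)\,\di s$.
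\item If $f,g\in\A^+$, then $c_n(f\circ g)\ge c_n(f)+c_n(g)$ for all~$n$. In particular, $\A^+$ is a semigroup.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $f=H\circ G_n$ with $H:=E_{1,c_1}\circ\dots\circ E_{n-1,c_{n-1}}$. By~\eqref{E:E}, $\partial f/\partial c_n=(H'\circ G_n)\,G_n^{n+1}=f'B_n$. So \eqref{E:dn} says that $X\circ f=\sum d_n\,\partial f/\partial c_n$, which is~(i).

To prove (ii), define series $X_n=\sum_{k\ge n}x_{n,k}z^{k+1}$ by $X_1:=X$ and
\begin{equation}\label{E:Xn}
X_{n+1}:=\sum_{k>n}x_{n,k}\,z^{n+1}E_{n,c_n}^{\,k-n}.
\end{equation}
By~\eqref{E:E}, $(X_n\circ E_{n,c_n})/E_{n,c_n}'=x_{n,n}z^{n+1}+X_{n+1}$, and also $G_{n+1}^{n+1}/G_{n+1}'=B_n$. Composing the former identity with $G_{n+1}$ and dividing by $G_{n+1}'$, we get
\[
\frac{X_n\circ G_n}{G_n'}=x_{n,n}B_n+\frac{X_{n+1}\circ G_{n+1}}{G_{n+1}'} .
\]
Hence $d_n=x_{n,n}$. The exponent $k-n$ in~\eqref{E:Xn} is positive. Therefore $z^{n+1}E_{n,c_n}^{\,k-n}$ equals $z^{k+1}$ plus higher terms whose coefficients are non-negative multiples of powers of~$c_n$. Now (ii) follows by induction.

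In (iii) we have $\frac{\di}{\di t}c_n(f_t)=d_n(f_t,X_t)$ a.e. If $c_1(f_t),\dots,c_{n-1}(f_t)\ge0$ for all~$t$, then this derivative is at least $x_n(t)$ by~(ii). So (iii) follows by induction on~$n$.

In (iv) we may replace $f$ by $E_{1,c_1(f)}\circ\dots\circ E_{n,c_n(f)}$, as this does not change $f\circ g$ modulo $z^{n+2}$. It remains to apply (iii) $n$ times, starting from~$g$, with $X_t=z^{n+1},z^n,\dots,z^2$ in turn.
\end{proof}

The next estimate will be needed only for continuous states. It says that if the left-hand side of~\eqref{E:dn} grows quickly, then large indices must contribute.

\begin{lemma}\label{L:tail}
Let $f\in\A^+$ and $X\succeq0$, and suppose that the series $f$ and $X\circ f$ converge for $|z|<r$. Put $\Psi:=(X\circ f)/f'$ on $[0,r)$. Then for $0<z_2<z_1<r$ and every integer $m\ge1$,
\[
\sum_{n\ge m}d_n(f,X)\,z_1^{n+1}\ge\Psi(z_1)-(z_1/z_2)^m\,\Psi(z_2).
\]
\end{lemma}

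\begin{proof}
By~\eqref{E:dom}, the series $G_k$ converge for $|z|<r$, and $G_k\to z$ locally uniformly there. The series $R_k:=G_k/G_{k+1}=(1-kc_kG_{k+1}^k)^{-1/k}$ satisfies $1\preceq R_k\preceq G_k/z$, and $G_k'=R_k^{k+1}G_{k+1}'$. Consequently
\[
f'B_n=G_n^{n+1}\prod_{k<n}R_k^{k+1}\succeq0,\qquad\text{and}\qquad \frac{z^{n+1}}{B_n(z)}=\prod_{k\ge n}R_k(z)^{k-n}\quad\text{on }(0,r).
\]
Since $d_n\ge0$, the first relation shows that the formal identity $X\circ f=\sum d_nf'B_n$ holds pointwise on $[0,r)$. The second shows that $B_n(z)/z^{n+1}$ is non-increasing and at most~$1$. In the sum $\Psi(z_1)=\sum d_nB_n(z_1)$, we use $B_n(z_1)\le(z_1/z_2)^mB_n(z_2)$ for $n<m$ and $B_n(z_1)\le z_1^{n+1}$ for $n\ge m$.
\end{proof}

\subsection{Higher Schwarzian derivatives}\label{SS:Schw}
For $F=\sum p_nz^n\in\PGF$ with $p_1>0$ we write $c_n(F):=c_n\big((F-p_0)/p_1\big)$. For a function $g$ that is real-analytic near a point $\theta$, with $g'(\theta)>0$, we write
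\[
g^{[\theta]}(z):=\frac{g(\theta)-g(\theta-z)}{g'(\theta)}\in\A,\qquad \Sw_n[g](\theta):=c_n\big(g^{[\theta]}\big).
\]
In terms of the Schwarzian derivative $\Sw g:=g'''/g'-\frac32(g''/g')^2$,
\[
\Sw_1[g]=-\frac{g''}{2g'},\qquad \Sw_2[g]=\frac{\Sw g}{6},\qquad \Sw_3[g]=-\frac{(\Sw g)'}{24},\qquad \Sw_4[g]=\frac{(\Sw g)''-(\Sw g)^2}{120}.
\]
If $M$ is an increasing real M\"obius map, finite at $g(\theta)$, then $(M\circ g)^{[\theta]}=E_{1,c}\circ g^{[\theta]}$ for some~$c$. Hence
\begin{equation}\label{E:Mob}
\Sw_n[M\circ g]=\Sw_n[g]\quad\text{for }n\ge2,\text{ and also for $n=1$ if $M$ is affine}.
\end{equation}
The invariants of Aharonov~\cite{Aha} have the same property, but they differ from ours for $n=4$.

Let $\Scl$ be the class of functions $g$ holomorphic in $\UH$, real and with positive derivative on $(0,\infty)$, such that $g^{[\theta]}\in\A^+$ for all $\theta>0$. We have $(h\circ g)^{[\theta]}=h^{[g(\theta)]}(\ell g^{[\theta]})/\ell$ with $\ell=g'(\theta)$. So by Proposition~\ref{P:sort}\,(iv), the class $\Scl\cap\BF$ is closed under composition.

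\begin{lemma}\label{L:flow}
Let $g_t$ be holomorphic near $\theta>0$, positive on the real axis, with $g_t'(\theta)>0$. Suppose that $g_t$ solves a Carath\'eodory equation $\partial_tg_t=-\phi(g_t,t)$, where $\phi(\cdot,t)$ is holomorphic in~$\UH$ and real on $(0,\infty)$, and $\phi''(\cdot,t)$ is completely monotone. Then $\partial_tg_t^{[\theta]}=X_t\circ g_t^{[\theta]}$, where $X_t=\sum_{n\ge1}x_n(t)z^{n+1}\succeq0$ is given by
\begin{equation}\label{E:Xt}
X_t''(z)=g_t'(\theta)\,\phi''\big(g_t(\theta)-g_t'(\theta)z,\,t\big).
\end{equation}
For $s\le t$ we have $g_t^{[\theta]}=k\circ g_s^{[\theta]}$, where $k\in\A^+$ and $c_n(k)\ge\int_s^tx_n(r)\,\di r$.
\end{lemma}

\begin{proof}
Put $\omega:=g_t(\theta)$ and $\ell:=g_t'(\theta)$. Then $g_t(\theta-z)=\omega-\ell g_t^{[\theta]}(z)$ and $\partial_t\ell=-\phi'(\omega,t)\ell$. Differentiating the definition of $g_t^{[\theta]}$ gives the stated equation with
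\[
X_t(z)=\big[\phi(\omega-\ell z,t)-\phi(\omega,t)+\phi'(\omega,t)\,\ell z\big]/\ell .
\]
As a function of~$t$, the series $k$ solves the same equation, and it equals $z$ at $t=s$. So Proposition~\ref{P:sort}\,(iii) applies to it.
\end{proof}

\begin{proposition}\label{P:nec}
If $F\in\PGF$ is infinitely factorizable, then $p_1>0$ and $c_n(F)\ge0$ for all~$n$. If $v\in\BF$ is infinitely factorizable, then $v\in\Scl$.
\end{proposition}

\begin{proof}
We denote the map by $v$ in both cases and use the notation of Definition~\ref{D:array}. By the Schwarz--Pick Lemma, the maps $V_{k,i}$ send any compact set $K\subset D$ into a fixed compact subset of~$D$, and their derivatives are uniformly bounded on~$K$. By the chain rule, $V_{k,m_k}'$ has no zeros in $K$ for large~$k$. Since $v$ is non-constant, Hurwitz's Theorem shows that $v'$ has no zeros in~$D$.

Let $x=0$ and $\sigma=1$ in the case of $\PGF$. Let $x>0$ be arbitrary and $\sigma=-1$ in the case of~$\BF$. For large $k$ put $\omega_{k,i}:=V_{k,i}(x)$, $\ell_{k,i}:=V_{k,i}'(x)>0$, and
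\[
f_{k,i}(z):=\frac{v_{k,i}(\omega_{k,i-1}+\sigma\ell_{k,i-1}z)-\omega_{k,i}}{\sigma\ell_{k,i}},\qquad
g_{k,i}(z):=\frac{V_{k,i}(x+\sigma z)-\omega_{k,i}}{\sigma\ell_{k,i}} .
\]
Then $g_{k,i}=f_{k,i}\circ g_{k,i-1}$ and $g_{k,0}=z$. The series $X_{k,i}:=f_{k,i}-z$ has non-negative coefficients, and each of them tends to~$0$ uniformly in~$i$. We have to show that the limit of $g_{k,m_k}$ belongs to~$\A^+$.

Fix $N$, and let $\varepsilon_{k,i}$ be the sum of the coefficients of $z^2,\dots,z^{N+1}$ in $X_{k,i}$. Since $g_{k,i}\succeq g_{k,i-1}+X_{k,i}$ and $g_{k,m_k}$ converges, the first $N+1$ coefficients of all $g_{k,i}$ and the sums $\sum_i\varepsilon_{k,i}$ are bounded. We have $g_{k,i}=g_{k,i-1}+X_{k,i}\circ g_{k,i-1}$. So Taylor's formula and Proposition~\ref{P:sort}\,(i) give
\[
c_n(g_{k,i})-c_n(g_{k,i-1})=d_n(g_{k,i-1},X_{k,i})+O(\varepsilon_{k,i}^2),\qquad n\le N,
\]
uniformly in $k$ and~$i$. Let $\delta_{k,n}$ be the largest of the negative parts of $c_l(g_{k,i})$ over all $i$ and all $l\le n$, and let $\delta_{k,0}:=0$. By Proposition~\ref{P:sort}\,(ii), $d_n(g_{k,i-1},X_{k,i})\ge-C\delta_{k,n-1}\varepsilon_{k,i}$. Summing over~$i$, we get $\delta_{k,n}\le C'(\delta_{k,n-1}+\max_i\varepsilon_{k,i})$, with constants independent of~$k$. Hence $\delta_{k,N}\to0$.
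\end{proof}

\section{Branching processes on discrete space}\label{S:disc}
Let $0\le T<\infty$, and let $\kappa\colon[0,T)\to\{0,2,3,\dots,\infty\}$ be non-decreasing and right-continuous. We call $(T,\kappa)$ a \textsl{schedule}. It defines a process in which every individual branches at rate~$1$, and a branching at time $t$ produces exactly $\kappa(t)$ children. The generating functions $(F^\kappa_{s,t})$ of this process are given by Theorem~\ref{T:A}\,(ii) with $\phi(z,t):=z-z^{\kappa(t)}$ for $t<T$ and $\phi:=0$ afterwards. Here $z^\infty:=0$.

Let $t_n$, $n\ge1$, be the length of the interval $\{\kappa\le n\}$, and let $t_\infty:=\lim t_n$. Thus $\kappa=0$ on $[0,t_1)$, $\kappa=n+1$ on $[t_n,t_{n+1})$, and $\kappa=\infty$ on $[t_\infty,T)$. Solving the equation on these intervals gives
\begin{equation}\label{E:phases}
\begin{gathered}
F^\kappa_{0,t_1}(z)=1-e^{-t_1}(1-z),\qquad F^\kappa_{t_\infty,T}(z)=e^{t_\infty-T}z,\\
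F^\kappa_{t_n,t_{n+1}}(z)^{-n}-1=e^{n(t_{n+1}-t_n)}(z^{-n}-1).
\end{gathered}
\end{equation}

\begin{theorem}\label{T:disc}
For $F=\sum p_nz^n\in\PGF$, the following conditions are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item $F=F_{0,1}$ for an absolutely continuous reverse evolution family in $\PGF$;
\item $F$ is embeddable;
\item $F$ is infinitely factorizable;
\item $p_1>0$ and $c_n(F)\ge0$ for all $n\ge2$;
\item $F=F^\kappa_{0,T}$ for some schedule $(T,\kappa)$.
\end{enumerate}
The schedule is unique. It is given by $T=-\log p_1$ and $t_n=T+\log\lambda_n$, where
\begin{equation}\label{E:lambda}
\lambda_1:=\frac{p_1}{1-p_0},\qquad \lambda_{n+1}:=\big(\lambda_n^n+n\,c_n(F)\big)^{1/n}.
\end{equation}
\end{theorem}

\begin{proof}
The implications (e)\,$\Rightarrow$\,(a)\,$\Rightarrow$\,(b) are clear. Remark~\ref{R:array} and Proposition~\ref{P:nec} give (b)\,$\Rightarrow$\,(c)\,$\Rightarrow$\,(d).

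\Step{1: \textup{(d)\,$\Rightarrow$\,(e)}} Since $c_1=p_2/p_1\ge0$, the series $f:=(F-p_0)/p_1$ belongs to~$\A^+$. By~\eqref{E:dom}, the series $G_n$ in~\eqref{E:alg} converge on $\overline\UD$, satisfy $G_n(1)\ge1$, and tend to $z$ in~$\UD$. On $(0,1]$ we have $G_n^{-n}=G_{n+1}^{-n}-nc_n$. In terms of $H_n:=\lambda_nG_n$ this reads
\begin{equation}\label{E:H}
\lambda_n^n\,(H_n^{-n}-1)=\lambda_{n+1}^n\,(H_{n+1}^{-n}-1).
\end{equation}
Now $H_1(1)=(F(1)-p_0)/(1-p_0)\le1$. By \eqref{E:H} and induction, $H_n(1)\le1$ for all~$n$, and so $\lambda_n\le1$. The numbers defined in the statement therefore satisfy
\[
0\le-\log(1-p_0)=t_1\le t_2\le\dots\le T,
\]
and they determine a schedule. By \eqref{E:phases} and~\eqref{E:H}, $F=F^\kappa_{0,t_1}\circ H_1$ and $H_n=F^\kappa_{t_n,t_{n+1}}\circ H_{n+1}$. Hence $F=F^\kappa_{0,t_n}\circ H_n$ for every~$n$. As $n\to\infty$, $H_n(z)\to e^{t_\infty-T}z$, and we obtain $F=F^\kappa_{0,t_\infty}\circ F^\kappa_{t_\infty,T}=F^\kappa_{0,T}$.

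\Step{2: Uniqueness} Let $(T,\kappa)$ be any schedule, and let $F:=F^\kappa_{0,T}$. Put $\lambda_n:=e^{t_n-T}$ and $\gamma_n:=(\lambda_{n+1}^n-\lambda_n^n)/n$. Then $\widetilde G_n:=F^\kappa_{t_n,T}/\lambda_n$ belongs to~$\A$. By~\eqref{E:phases}, $\widetilde G_n=E_{n,\gamma_n}\circ\widetilde G_{n+1}$ and $\widetilde G_n\to z$. Hence $\widetilde G_1=E_{1,\gamma_1}\circ E_{2,\gamma_2}\circ\cdots$. Moreover, $F=1-e^{-t_1}+e^{-T}\widetilde G_1$. Thus $p_0=1-e^{-t_1}$, $p_1=e^{-T}$ and $c_n(F)=\gamma_n$, which gives~\eqref{E:lambda}.
\end{proof}

If $F(1)=1$, then every factor of $F$ in $\PGF$ also takes the value $1$ at~$1$. So the theorem includes the classical setting in which explosion is not allowed. It also solves the coefficient problem. Note that $c_1,\dots,c_{N-1}$ and $\lambda_N$ depend only on $p_0,\dots,p_N$.

\begin{corollary}\label{C:body}
Let $N\ge1$. Real numbers $p_0,\dots,p_N$ are the first coefficients of an embeddable $F\in\PGF$ if and only if
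\[
0\le p_0<1,\qquad p_1>0,\qquad c_1,\dots,c_{N-1}\ge0,\qquad \lambda_N\le1 .
\]
In this case they are attained by a schedule that takes at most $N+1$ values.
\end{corollary}

\begin{proof}
Necessity is contained in Theorem~\ref{T:disc}. Conversely, put $c_n:=0$ for $n\ge N$. Then \eqref{E:lambda} defines a schedule with values in $\{0,2,\dots,N,\infty\}$. By Step~2 above, it produces the prescribed coefficients.
\end{proof}

\begin{remark}
None of the inequalities in (d) can be omitted. Let $N\ge2$ and $f:=E_{1,1}\circ E_{N,-\varepsilon}$. As $\varepsilon\to0^+$, in the disk $|z|\le2$ the function $f$ is the sum of $Az/(r-z)$, with $A,r\to1$, and a holomorphic function that tends to zero uniformly. So for small $\varepsilon$ all coefficients of $f$ are non-negative. A multiple of $f(z/2)$ then belongs to $\PGF$ and violates only the inequality $c_N\ge0$.
\end{remark}

\section{Continuous-state branching processes}\label{S:cont}
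On the state space $[0,\infty]$ the jumps may be arbitrarily small, so an ordered process need not have a first phase. For this reason we run time backwards from the largest jumps and renormalize at infinity.

\subsection{An ODE with a monotone driving function}
A \textsl{driving function} is a non-increasing right-continuous function $\xi\colon[0,\infty)\to[0,\infty]$. We associate to it the equation
\begin{equation}\label{E:L}
\partial_tu_t(\zeta)=1-e^{-\xi(t)u_t(\zeta)},\qquad u_0(\zeta)=\zeta\in\UH .
\end{equation}
Expressions $\xi^ke^{-\xi u}$, $k\ge0$, are read as~$0$ when $\xi=\infty$. By Theorem~\ref{T:A}\,(ii) with time reversed, $u_t\in\BF$. By Lemma~\ref{L:flow} and Proposition~\ref{P:sort}\,(iv), $u_t\in\Scl$ and $\Sw_n[u_t]$ is non-decreasing in~$t$. Differentiating~\eqref{E:L} gives
\begin{equation}\label{E:der}
\begin{gathered}
\log u_t'=\int_0^t\xi e^{-\xi u_s}\,\di s,\qquad -\frac{u_t''}{u_t'}=\int_0^t\xi^2e^{-\xi u_s}u_s'\,\di s,\\
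\Sw u_t=\int_0^t\xi^3e^{-\xi u_s}(u_s')^2\,\di s ,
\end{gathered}
\end{equation}
where $\xi=\xi(s)$. For $\theta>0$ we have $\theta\le u_t(\theta)\le\theta+t$ and $u_t'(\theta)\ge1$.

\begin{definition}
A driving function $\xi$ is \textsl{admissible} if for some $t_0\ge0$ with $\xi(t_0)<\infty$,
\begin{equation}\label{E:adm}
\int_{t_0}^\infty\xi(t)^2\exp\Big(\int_{t_0}^t\xi(s)\,\di s\Big)\,\di t<\infty .
\end{equation}
\end{definition}

Clearly, an admissible $\xi$ tends to $0$ at infinity.

\begin{proposition}\label{P:adm}
Let $\xi$ be a driving function.
\begin{enumerate}[label=\rm(\roman*)]
\item The function $t\mapsto\log\big(u_t(1)/u_t'(1)\big)$ is non-decreasing. Its limit $J(\xi)$ is finite if and only if $\xi$ is admissible.
\item If $\xi$ is admissible, then the limit
\[
w_\xi:=\lim_{t\to\infty}u_t/u_t(1)
\]
exists, and $w_\xi=v_{0,1}$ for an absolutely continuous reverse evolution family in~$\BF$.
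\item Suppose that $J(\xi)\le L$ and $(1+t_0)\xi(t_0)\le L$ for some $L<\infty$. Then there is $C$, depending only on~$L$, such that for every $T\ge t_0$ we have $\xi(T)u_T(1)\le C$ and
\[
w_\xi=h_T\circ\big(u_T/u_T(1)\big),\quad\text{where }h_T\in\BF\text{ and }h_T(\theta)\le C\theta\text{ for all }\theta>0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $p(t):=u_t(1)$, $y:=\xi p$, and $\psi(y):=\int_0^yre^{-r}\di r=1-(1+y)e^{-y}$. By \eqref{E:L} and~\eqref{E:der}, the function in~(i) has derivative $\psi(y)/p\ge0$. So $J:=J(\xi)=\int_0^\infty\psi(y)/p\,\di t$.

Since $\partial_tp\le\xi p$, for $t\ge t_0$ we have $\psi(y)/p\le\xi^2p/2\le p(t_0)\,\xi^2\exp\int_{t_0}^t\xi$. Thus \eqref{E:adm} implies $J<\infty$.

Conversely, let $J<\infty$. Then $\xi\not\equiv\infty$, because otherwise $\psi(y)/p=1/(1+t)$. So we can take $t_0$ and $L$ as in~(iii); then $y(t_0)\le L$. We claim that
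\begin{equation}\label{E:ybound}
y(t)\le K:=\max\{1,L\}\,e^{L/\psi(1)}\qquad\text{for all }t\ge t_0 .
\end{equation}
Suppose that $y(t)>1$, and let $s$ be the supremum of the set $\{t_0\}\cup\{r\in[t_0,t]:y(r)\le1\}$. As $\xi$ is non-increasing and $p$ is continuous, $\xi(t)p(s)\le\max\{1,L\}$. On $(s,t)$ we have $y>1$, and hence $\partial_t\log p\le1/p\le\psi(y)/(\psi(1)p)$. So $p(t)\le p(s)e^{J/\psi(1)}$, which proves~\eqref{E:ybound}. It follows that $\psi(y)\ge e^{-K}y^2/2$ on $[t_0,\infty)$. Using also $y-y^2/2\le1-e^{-y}\le y$, we obtain
\begin{equation}\label{E:pgrowth}
\frac12\int_{t_0}^\infty\xi^2p\,\di t\le e^KL,\qquad 0\le\xi-\partial_t\log p\le\frac12\,\xi^2p .
\end{equation}
Hence $p(t)$ is comparable to $\exp\int_{t_0}^t\xi$, and \eqref{E:adm} follows. This proves~(i).

The functions $w_t:=u_t/p(t)$ solve $\partial_tw_t=-\phi(w_t,t)$, where
\[
\phi(\zeta,t):=\big[e^{-y\zeta}-1+(1-e^{-y})\zeta\big]/p
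\]
is of the form~\eqref{E:genBF}. Treating the cases $y\le1$ and $y>1$ separately, we see that on each compact subset of $\UH$, $|\phi(\cdot,t)|$ is at most a constant times $\psi(y)/p$. This is integrable over $[0,\infty)$. So Theorem~\ref{T:A}\,(ii) applies to the vector field equal to $s^{-2}\phi(\zeta,s^{-1}-1)$ for $0<s\le1$ and to zero otherwise. The resulting family satisfies $v_{s,1}=w_{1/s-1}$. Letting $s\to0$ proves~(ii).

For (iii), take $h_T:=v_{0,1/(1+T)}$. Then $h_T(\theta)=\lim_{t\to\infty}U(t)/p(t)$, where $U$ solves the differential equation in~\eqref{E:L} with $U(T)=p(T)\theta$. We have $U(t)\le p(T)\theta\exp\int_T^t\xi$. By~\eqref{E:pgrowth}, $p(t)\ge p(T)\exp\big(\int_T^t\xi-e^KL\big)$. Hence $h_T(\theta)\le\theta\exp(e^KL)$. Together with~\eqref{E:ybound}, this proves~(iii).
\end{proof}

\subsection{The parametric representation}
We can now state the main results.

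\begin{theorem}\label{T:cont}
For $v\in\BF$, the following conditions are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item $v=v_{0,1}$ for an absolutely continuous reverse evolution family in $\BF$;
\item $v$ is embeddable;
\item $v$ is infinitely factorizable;
\item $v$ is non-constant and $\Sw_n[v](\theta)\ge0$ for all $n\ge2$ and all $\theta>0$;
\item there are $\alpha>0$, $\beta\ge0$ and an admissible driving function $\xi$ such that
\begin{equation}\label{E:rep}
v=\frac{w_\xi}{\alpha+\beta w_\xi}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:uniq}
Formula~\eqref{E:rep} is a bijection between the triples $(\alpha,\beta,\xi)$ as in~\textup{(e)} and the embeddable Bernstein functions. The inverse is given as follows. We have $\beta=1/v(\infty)$ and $\alpha=1/v(1)-\beta$, which determines $w:=w_\xi$. For $\theta>0$ put
\begin{equation}\label{E:inv}
\begin{gathered}
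\lambda_1(\theta):=\frac{\theta w'(\theta)}{w(\theta)},\qquad
\lambda_{n+1}(\theta):=\big(\lambda_n(\theta)^n+n\theta^n\,\Sw_n[w](\theta)\big)^{1/n},\\
\xi_\theta(t):=\frac1\theta\,\#\big\{n\ge1:\lambda_n(\theta)<e^{-t/\theta}\big\}.
\end{gathered}
\end{equation}
Then $\xi_\theta(t)\to\xi(t)$ as $\theta\to\infty$ at every continuity point $t>0$ of~$\xi$.
\end{theorem}

In probabilistic terms, \eqref{E:rep} describes the following process. A Feller diffusion with linear drift is run first. After it, up to a deterministic change of scale, comes a pure jump process with a single possible jump size at each instant, and this size increases with time. Jumps to~$\infty$, if there are any, come last.

Before proving the theorems we establish two lemmas. For a driving function $\xi$ and for $g\in\Scl$, define measures on $(0,\infty)$ by
\[
\mu_\xi(B):=\int_0^\infty\mathbf 1_B(\xi(t))\,e^{-t\xi(t)}\,\di t,\qquad
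\Pi_\theta[g]:=\sum_{n\ge1}\theta^{n+1}\,\Sw_n[g](\theta)\,\delta_{n/\theta}.
\]
By a \textsl{test function} we mean a bounded continuous function $\varphi\colon\R\to[0,\infty)$ that vanishes on $(-\infty,\varepsilon]$ for some $\varepsilon>0$. If $\xi$ is admissible, then $\int\varphi\,\di\mu_\xi<\infty$ for every test function.

\begin{lemma}\label{L:lower}
Let $(u_t)$ solve~\eqref{E:L}, and let $g\in\Scl$ satisfy $\Sw_n[g]\ge\Sw_n[u_T]$ on $(0,\infty)$ for all $n\ge2$ and all $T\ge0$. Then for every test function~$\varphi$,
\[
\liminf_{\theta\to\infty}\int\varphi\,\di\Pi_\theta[g]\ge\int\varphi\,\di\mu_\xi .
\]
\end{lemma}

\begin{proof}
For equation~\eqref{E:L}, the coefficients in Lemma~\ref{L:flow} are
\[
x_n(t)=\frac{\xi(t)^{n+1}}{(n+1)!}\,e^{-\xi(t)u_t(\theta)}u_t'(\theta)^n\ge\frac{\xi(t)^{n+1}}{(n+1)!}\,e^{-\xi(t)(\theta+t)} .
\]
Integrating over $[0,T]$ and letting $T\to\infty$, we get
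\[
\theta^{n+1}\Sw_n[g](\theta)\ge\int\frac{(x\theta)^{n+1}}{(n+1)!}\,e^{-x\theta}\,\mu_\xi(\di x),\qquad n\ge2 .
\]
So for large $\theta$ we have $\int\varphi\,\di\Pi_\theta[g]\ge\int\mathbb E\big[\varphi\big((N_{x\theta}-1)/\theta\big)\big]\,\mu_\xi(\di x)$, where $N_{x\theta}$ is a Poisson variable with mean~$x\theta$. The law of large numbers and Fatou's Lemma complete the proof.
\end{proof}

The second lemma says that taking a logarithm always adds a definite amount of jumps of macroscopic size.

\begin{lemma}\label{L:gain}
Let $g$ be a non-constant Bernstein function such that $e^g\in\Scl$. Then $\Sw_n[g]\ge\Sw_n[e^g]$ for all $n\ge1$, and there is $\varepsilon>0$ such that for all large~$\theta$,
\[
\sum_{n\ge\theta}\theta^{n+1}\big(\Sw_n[g](\theta)-\Sw_n[e^g](\theta)\big)\ge\varepsilon .
\]
\end{lemma}

\begin{proof}
Put $W_s:=\exp(e^{-s}g)$ for $s\ge0$, and $f_s:=W_s^{[\theta]}$. Near the positive axis we have $\partial_sW_s=-\phi(W_s)$ with $\phi(w)=w\log w$, and $\phi''(w)=1/w$ is completely monotone. By Lemma~\ref{L:flow} and Proposition~\ref{P:sort}, $f_s\in\A^+$ and $\partial_sc_n(f_s)=d_n(f_s,X_s)\ge0$. As $s\to\infty$ we have $e^s(W_s-1)\to g$, and so $f_s\to g^{[\theta]}$. Therefore
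\begin{equation}\label{E:gain}
\Sw_n[g](\theta)-\Sw_n[e^g](\theta)=\int_0^\infty d_n(f_s,X_s)\,\di s\ge0 .
\end{equation}

Put $\Delta_s:=W_s(2)-W_s(1)>0$, and choose $R>0$ so large that
\[
e^{R\Delta_s}\,W_s'(2)/W_s'(1)\ge6\qquad\text{for all }s\in[0,1].
\]
Let $\chi(w):=e^{-Rw}/w=\int_R^\infty e^{-xw}\di x$. Define $Y_s$ in the same way as $X_s$ in~\eqref{E:Xt}, with $\chi$ in place of~$\phi''$. Both $\chi$ and $\phi''-\chi$ are completely monotone, so $0\preceq Y_s\preceq X_s$. Hence $d_n(f_s,X_s)\ge d_n(f_s,Y_s)$ by Proposition~\ref{P:sort}\,(ii).

The series $f_s$ converges for $|z|<\theta$. On $[0,\theta)$ its values are less than $W_s(\theta)/W_s'(\theta)$, which is the radius of convergence of~$Y_s$. So $Y_s\circ f_s$ also converges for $|z|<\theta$. Integrating $Y_s''$ twice, we find for $0<\zeta<\theta$ that
\[
I_{s,\theta}(\zeta):=\frac{Y_s\circ f_s}{f_s'}(\theta-\zeta)=\frac1{W_s'(\zeta)}\int_{W_s(\zeta)}^{W_s(\theta)}\big(w-W_s(\zeta)\big)\chi(w)\,\di w .
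\]
Let $\theta\ge3$ and $s\in[0,1]$. Since $\chi(w)\ge e^{R\Delta_s}\chi(w+\Delta_s)$, shifting the variable of integration by $\Delta_s$ gives $I_{s,\theta}(1)\ge6\,I_{s,\theta}(2)$. Also $I_{s,\theta}(1)\ge I_{s,3}(1)\ge2\varepsilon$, with some $\varepsilon>0$ independent of $s$ and~$\theta$.

Now apply Lemma~\ref{L:tail} with $m=\lceil\theta\rceil$, $z_1=\theta-1$ and $z_2=\theta-2$. As $\theta\to\infty$, $(z_1/z_2)^m\to e<3$. So for large~$\theta$,
\[
\sum_{n\ge\theta}\theta^{n+1}d_n(f_s,X_s)\ge I_{s,\theta}(1)-3I_{s,\theta}(2)\ge\tfrac12I_{s,\theta}(1)\ge\varepsilon .
\]
It remains to integrate over $s\in[0,1]$ and use~\eqref{E:gain}.
\end{proof}

\subsection{Existence of the representation}
\begin{proof}[Proof of Theorem~\ref{T:cont}]
The implication (a)\,$\Rightarrow$\,(b) is trivial. Remark~\ref{R:array} and Proposition~\ref{P:nec} give (b)\,$\Rightarrow$\,(c)\,$\Rightarrow$\,(d). The map $\zeta/(\alpha+\beta\zeta)$ is a composition of flows of the generators $a\zeta$ and $b\zeta^2$. So (e)\,$\Rightarrow$\,(a) follows from Proposition~\ref{P:adm}\,(ii) by concatenating the vector fields and rescaling time. It remains to prove (d)\,$\Rightarrow$\,(e), which we do in five steps. Note that (d) means $v\in\Scl$, since $\Sw_1[v]\ge0$ by concavity.

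\Step{1: Reduction to unbounded functions} Put $\beta:=1/v(\infty)\ge0$ and $\alpha:=1/v(1)-\beta>0$. The function $w:=\alpha v/(1-\beta v)$ is positive, increasing, unbounded and real-analytic on $(0,\infty)$, and $w(1)=1$. By~\eqref{E:Mob}, $\Sw_n[w]=\Sw_n[v]\ge0$ for $n\ge2$. The positive function $\eta:=(w')^{-1/2}$ satisfies $\eta''=-\frac12(\Sw w)\eta\le0$. A positive concave function on $(0,\infty)$ is non-decreasing, so $\Sw_1[w]\ge0$ as well. Thus $w^{[\theta]}\in\A^+$ for every $\theta>0$. By~\eqref{E:dom} these series have non-negative coefficients, which means that $w$ is a Bernstein function. Since $v=w/(\alpha+\beta w)$, we have to show that $w=w_\xi$ for an admissible~$\xi$.

\Step{2: Discretization} For $\theta>0$, the function $F^\theta(z):=1-w(\theta-\theta z)/w(\theta)$ belongs to $\PGF$. It has $p_0=0$, $p_1=\theta w'(\theta)/w(\theta)$ and $c_n(F^\theta)=\theta^n\Sw_n[w](\theta)\ge0$. By Theorem~\ref{T:disc}, $F^\theta=F^\kappa_{0,T}$ for a schedule $(T,\kappa)$ without deaths. The numbers in~\eqref{E:lambda} are then those in~\eqref{E:inv}. Hence $\xi_\theta$ is a driving function that vanishes on $[\theta T,\infty)$, and $\kappa(T-t/\theta)=1+\theta\xi_\theta(t)$ for a.e.\ $t<\theta T$.

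We lift this process to~$\UH$ as in \cite[Section~4.4]{GHP2}. Let $u^\theta_t$ solve~\eqref{E:L} with the driving function~$\xi_\theta$. Then $z(t):=\exp(-u_t^\theta(\zeta)/\theta)$ satisfies $\partial_tz=-(z-z^{1+\theta\xi_\theta})/\theta$. So $z(t)=F^\kappa_{T-t/\theta,\,T}(e^{-\zeta/\theta})$ for $t\le\theta T$. Therefore, for $t\ge\theta T$ and $\zeta>0$,
\[
u_t^\theta(\zeta)=-\theta\log\Big(1-\frac{w\big(\theta(1-e^{-\zeta/\theta})\big)}{w(\theta)}\Big).
\]
Since $w$ is unbounded and $w(1)=1$, it follows that
\begin{equation}\label{E:approx}
w_{\xi_\theta}\to w\qquad\text{as }\theta\to\infty .
\end{equation}
Moreover, $\xi_\theta(t)=n/\theta$ exactly when $\lambda_n<e^{-t/\theta}\le\lambda_{n+1}$. So $\mu_{\xi_\theta}$ gives the point $n/\theta$ the mass $\theta(\lambda_{n+1}^n-\lambda_n^n)/n$. In other words,
\begin{equation}\label{E:mu}
\mu_{\xi_\theta}=\Pi_\theta[w].
\end{equation}

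\Step{3: The limit driving function} By Helly's Theorem, any sequence tending to $\infty$ has a subsequence $(\theta_j)$ such that $\xi_j:=\xi_{\theta_j}$ converges to a driving function $\xi$ at every continuity point $t>0$ of~$\xi$. Write $u_t^j$ and $u_t$ for the corresponding solutions of~\eqref{E:L}. On $[\zeta,\infty)$, where $\zeta>0$, the function $u\mapsto1-e^{-xu}$ is bounded by~$1$, has Lipschitz constant at most $1/\zeta$, and depends continuously on $x\in[0,\infty]$. So Gronwall's inequality gives $u_t^j\to u_t$ for each~$t$.

By~\eqref{E:approx}, $J(\xi_j)=-\log w_{\xi_j}'(1)\to-\log w'(1)$. The monotonicity in Proposition~\ref{P:adm}\,(i) then gives $J(\xi)\le-\log w'(1)$. Thus $\xi$ is admissible. Fix a continuity point $t_0>0$ of $\xi$ with $\xi(t_0)<\infty$. Then Proposition~\ref{P:adm}\,(iii) applies to $\xi_j$ for all large~$j$, with a single constant~$C$. Finally, $\xi(\infty)=0$, so \eqref{E:mu} and bounded convergence give
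\begin{equation}\label{E:vague}
\int\varphi\,\di\Pi_{\theta_j}[w]\to\int\varphi\,\di\mu_\xi\qquad\text{for every test function }\varphi .
\end{equation}

\Step{4: Small jumps stay small} We claim that for every $\zeta>0$,
\begin{equation}\label{E:claim}
\varepsilon_\zeta(T):=\limsup_{j\to\infty}\ \sup_{t\ge T}\ \xi_j(t)\,(u_t^j)'(\zeta)\longrightarrow0\qquad\text{as }T\to\infty .
\end{equation}
Suppose not. After passing to a subsequence, there are $\delta>0$ and $s_j\to\infty$ such that $x_j(u_{s_j}^j)'(\zeta)\ge\delta$, where $x_j:=\xi_j(s_j)$. Then $x_j>0$. Also $x_j\to0$, because the $\xi_j$ are non-increasing and $\xi(\infty)=0$. By Proposition~\ref{P:adm}\,(iii), $x_ju^j_{s_j}(1)\le C$. So we may assume that $x_ju_{s_j}^j$ converges to a Bernstein function~$g$. It is non-constant, since $g'(\zeta)\ge\delta$. We have $\Sw_n[w_{\xi_j}]\ge\Sw_n[u^j_{s_j}]=\Sw_n[x_ju^j_{s_j}]$, and in the limit
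\begin{equation}\label{E:wg}
\Sw_n[w]\ge\Sw_n[g]\qquad\text{for all }n\ge1 .
\end{equation}

Next consider $W_t^j:=\exp(x_ju_t^j)$ for $0\le t\le s_j$. Near the positive axis, $|W^j_t|>1$ and
\[
\partial_tW_t^j=-\phi_j(W_t^j,t),\qquad\text{where}\quad\phi_j(W,t):=x_j\big(W^{1-\xi_j(t)/x_j}-W\big)
\]
and $W^{-\infty}:=0$. Since $\xi_j$ is non-increasing, the exponent $1-\xi_j(t)/x_j$ is non-positive for $t\le s_j$. Hence $\phi_j''(\cdot,t)$ is completely monotone. Fix $T\ge0$ and $\theta>0$. By Lemma~\ref{L:flow}, for large~$j$,
\[
(W^j_{s_j})^{[\theta]}=k_j\circ(W^j_T)^{[\theta]}\qquad\text{with }k_j\in\A^+ .
\]
As $j\to\infty$, we have $W^j_{s_j}\to e^g$ and $(W^j_T-1)/x_j\to u_T$. So $k_j$ converges to some $k\in\A^+$, and $(e^g)^{[\theta]}=k\circ u_T^{[\theta]}$. By Proposition~\ref{P:sort}\,(iv), $e^g\in\Scl$ and $\Sw_n[e^g]\ge\Sw_n[u_T]$ for all $n$ and~$T$.

Take a test function $\varphi\ge\mathbf 1_{[1,\infty)}$. By \eqref{E:wg} and Lemma~\ref{L:gain}, there is $\varepsilon>0$ such that for large~$j$,
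\[
\int\varphi\,\di\Pi_{\theta_j}[w]\ge\int\varphi\,\di\Pi_{\theta_j}[e^g]+\varepsilon .
\]
We apply \eqref{E:vague} on the left and Lemma~\ref{L:lower} on the right, and obtain $\int\varphi\,\di\mu_\xi\ge\int\varphi\,\di\mu_\xi+\varepsilon$. The integral is finite, so this is a contradiction. Thus \eqref{E:claim} holds.

\Step{5: Identification of the limit} Fix $\zeta>0$. In~\eqref{E:der}, the third integrand is $\xi u_s'$ times the second one. Together with~\eqref{E:approx}, this gives for large~$T$
\[
0\le\Sw w(\zeta)-\Sw u_T(\zeta)=\lim_{j\to\infty}\int_T^\infty\xi_j^3\,e^{-\xi_ju^j_t(\zeta)}(u^j_t)'(\zeta)^2\,\di t\le\varepsilon_\zeta(T)\,\frac{|w''(\zeta)|}{w'(\zeta)} .
\]
Letting $T\to\infty$ and using~\eqref{E:claim}, we get $\Sw w=\Sw w_\xi$. Hence $w=M\circ w_\xi$ for a M\"obius map~$M$.

By Proposition~\ref{P:adm}\,(iii), for $T\ge t_0$ we have $w_{\xi_j}=h^j_T\circ\big(u_T^j/u_T^j(1)\big)$, where $h_T^j\in\BF$ and $h^j_T(\theta)\le C\theta$. Let $j\to\infty$ and then $T\to\infty$ along subsequences. We get $w=h\circ w_\xi$ for a Bernstein function $h$ with $h(\theta)\le C\theta$. Thus $M=h$ is finite on $(0,\infty)$ and vanishes at~$0$. It is unbounded on $(0,\infty)$ because $w$ is, and $M(1)=1$. Hence $M=\id$ and $w=w_\xi$.
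\end{proof}

\begin{remark}
Step~4 cannot be replaced by a continuity argument. Indeed, let $\xi=x$ on $[0,x^{-1}\log x^{-1})$ and $\xi=0$ afterwards. Then $w_\xi(\zeta)$ is a multiple of $\log\big(1+(e^{x\zeta}-1)/x\big)$. As $x\to0$, the driving functions tend to zero uniformly, while $w_\xi(\zeta)\to\log_2(1+\zeta)$.
\end{remark}

\subsection{Uniqueness and inversion}
\begin{proof}[Proof of Theorem~\ref{T:uniq}]
Let $v$ be embeddable, and let $(\alpha,\beta,\xi)$ be the triple constructed above along some sequence $(\theta_j)$. We show that any triple $(\tilde\alpha,\tilde\beta,\tilde\xi)$ representing $v$ coincides with it. This also proves the inversion formula, because all subsequential limits of $\xi_\theta$ are then equal. Objects associated with $\tilde\xi$ carry a tilde.

\Step{1} By~\eqref{E:Mob}, $\Sw_n[w]=\Sw_n[w_{\tilde\xi}]\ge\Sw_n[\tilde u_T]$ for all $n\ge2$ and $T\ge0$. Lemma~\ref{L:lower} and \eqref{E:vague} give $\mu_{\tilde\xi}\le\mu_\xi$. So $\mu_{\tilde\xi}=\rho\,\mu_\xi$ for a Borel function $\rho\colon[0,\infty]\to[0,1]$, whose values at $0$ and $\infty$ will play no role.

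For $0<x<\infty$, let $r(x)$ and $\tilde r(x)$ be the lengths of the intervals $\{\xi\ge x\}$ and $\{\tilde\xi\ge x\}$. They are finite. Let $U_t$ solve
\begin{equation}\label{E:U}
\partial_tU_t=1-\rho(\xi(t))\,e^{-\xi(t)U_t},\qquad U_0=\id .
\end{equation}
We claim that
\begin{equation}\label{E:tc}
U_{r(x)}-r(x)=\tilde u_{\tilde r(x)}-\tilde r(x).
\end{equation}
This is a change of time. Put
\[
\sigma(t):=\int_0^t\rho(\xi(s))e^{-s\xi(s)}\di s\quad(t\le r(x)),\qquad
\tilde\sigma(t):=\int_0^te^{-s\tilde\xi(s)}\di s\quad(t\le\tilde r(x)).
\]
The function $\xi$ under the measure $\di\sigma$ and the function $\tilde\xi$ under $\di\tilde\sigma$ have the same distribution, namely the restriction of $\mu_{\tilde\xi}$ to $[x,\infty)$. Let $m$ be its total mass, so that $\sigma(r(x))=\tilde\sigma(\tilde r(x))=m$. Let $\eta$ be the non-increasing function on $(0,m)$ that has this distribution under the Lebesgue measure. Since $\xi$ and $\tilde\xi$ are non-increasing, $\xi=\eta\circ\sigma$ holds $\di\sigma$-a.e., and $\tilde\xi=\eta\circ\tilde\sigma$ holds $\di\tilde\sigma$-a.e.

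Fix $\zeta>0$. On the initial interval where $\tilde\xi=\infty$, both $\tilde\sigma(t)$ and $\tilde u_t(\zeta)-t$ are constant. After it, $\tilde\sigma$ is strictly increasing. So we can write $\tilde u_t(\zeta)-t=Y(\tilde\sigma(t))$, and \eqref{E:L} becomes
\[
Y(\tau)=\zeta-\int_0^\tau e^{-\eta(s)Y(s)}\,\di s,\qquad 0\le\tau\le m .
\]
Substituting $\tau=\sigma(t)$, we see that $Y(\sigma(t))+t$ solves~\eqref{E:U} on $[0,r(x)]$. So it equals $U_t(\zeta)$. Both sides of~\eqref{E:tc} at $\zeta$ are therefore equal to $Y(m)$.

\Step{2} Since $\rho\le1$, comparison of \eqref{E:U} with \eqref{E:L} gives $U_t\ge u_t$ on $(0,\infty)$. Formulas~\eqref{E:der} hold for $U_t$ with the extra factor $\rho(\xi)$ in the integrands. The first of them gives $U_t'\le u_t'$. The third, together with~\eqref{E:tc}, then gives
\[
\Sw\tilde u_{\tilde r(x)}=\Sw U_{r(x)}\le\int_0^\infty\rho(\xi)\,\xi^3e^{-\xi u_t}(u_t')^2\,\di t\le\int_0^\infty\xi^3e^{-\xi u_t}(u_t')^2\,\di t=\Sw w_\xi
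\]
on $(0,\infty)$. As $x\to0$, the left-hand side tends to $\Sw w_{\tilde\xi}=\Sw v=\Sw w_\xi$. Hence $\rho(\xi(t))=1$ for a.e.\ $t$ with $0<\xi(t)<\infty$. So $U_t=u_t$ for $t\le r(x)$, and \eqref{E:tc} becomes
\[
\tilde u_{\tilde r(x)}=u_{r(x)}+b,\qquad b:=\tilde r(x)-r(x).
\]

\Step{3} We have $\xi(r(x))\le x$ and $\tilde\xi(\tilde r(x))\le x$. By Proposition~\ref{P:adm}\,(iii) and~\eqref{E:rep},
\[
v=h\circ u_{r(x)}=\tilde h\circ\tilde u_{\tilde r(x)},\qquad\text{where }h,\tilde h\in\BF\text{ and }h(0+)=\tilde h(0+)=0 .
\]
If $b>0$, then the identity principle gives $h(\zeta)=\tilde h(\zeta+b)$ for all $\zeta>0$. So $h(0+)=\tilde h(b)>0$, which is impossible. The case $b<0$ is symmetric. Thus $r(x)=\tilde r(x)$ for all $x>0$, that is, $\xi=\tilde\xi$. Finally, $1/v=\beta+\alpha/w_\xi$ and $w_\xi$ is non-constant, so $\tilde\alpha=\alpha$ and $\tilde\beta=\beta$.
\end{proof}

\subsection{Embeddable and non-embeddable laws}
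We conclude with some applications. By condition~(d), a non-constant limit of embeddable Bernstein functions is embeddable. By \eqref{E:rep} and~\eqref{E:der}, the Schwarzian derivative of the Laplace exponent of any branching process, homogeneous or not, is completely monotone.

\begin{corollary}\label{C:entire}
An embeddable element of $\PGF$ or $\BF$ that extends to an entire function is affine.
\end{corollary}

\begin{proof}
Let $f\in\A^+$ be $(F-p_0)/p_1$ or $v^{[1]}$, respectively. If $f\ne z$, then $c_n>0$ for some~$n$. By~\eqref{E:dom}, $f\succeq E_{n,c_n}$, and the latter series has a finite radius of convergence.
\end{proof}

In particular, no Poisson offspring law is embeddable, and neither is any offspring law with finite support that allows two or more children. The functions $(3z+z^2)/4\in\PGF$ and $\zeta+1-e^{-\zeta}\in\BF$ are univalent but not embeddable.

\begin{example}\label{X:stable}
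The driving function $\xi(t)=c/t$, $c>0$, is admissible exactly when $c<1$. In this case $u_t(1)$ is asymptotic to a multiple of $t^c$ by~\eqref{E:pgrowth}, and $u_t(\theta)=\theta u_{t/\theta}(1)$ by scaling. Hence $w_\xi(\zeta)=\zeta^{1-c}$. This is the canonical embedding of the positive stable laws. In particular, $\zeta^r\in\Scl$ for $0<r\le1$, and so $\log\zeta=\lim_{r\to0}(\zeta^r-1)/r\in\Scl$.
\end{example}

\begin{example}
Let $0<p<1$ and $r>0$. For the negative binomial generating function $F(z)=\big((1-p)/(1-pz)\big)^r$, formula~\eqref{E:Mob} gives $c_n(F)=\Sw_n[\zeta^r](1/p)$ for $n\ge2$. In particular, $c_2(F)=(1-r^2)p^2/12$. So this law is embeddable if and only if $r\le1$. The logarithmic law is always embeddable, because for it $c_n(F)=\Sw_n[\log\zeta](1/p)$.
\end{example}

A \textsl{generalized gamma convolution} is a probability law on $[0,\infty)$ which is a weak limit of finite convolutions of gamma laws. This class contains the gamma, positive stable, Pareto and lognormal laws; see~\cite{Bon}.

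\begin{corollary}\label{C:ggc}
Every generalized gamma convolution other than $\delta_0$ is the law of $Z_1$, given $Z_0=1$, for some time-inhomogeneous continuous-state branching process $(Z_t)$.
\end{corollary}

\begin{proof}
Embeddability passes to non-constant limits. So it suffices to treat a finite sum $v(\zeta)=\sum_ib_i\log(1+\zeta/r_i)$ with $b_i,r_i>0$. Then $v'$ is a Stieltjes function, and $1/v'$ is a Bernstein function by \cite[Theorem~7.3]{SSV}. Hence $-1/v'$ is of the form~\eqref{E:genBF}, and its flow $(g_t)$ lies in $\Scl\cap\BF$.

This flow satisfies $v\circ g_t=v+t$. In particular, $g_t\to\infty$ uniformly in~$\UH$ as $t\to\infty$. With $b:=\sum b_i$ and a real constant~$A$, we have $v(\zeta)=b\log(1+\zeta)+A+o(1)$ as $\zeta\to\infty$ in~$\UH$. Therefore
\[
v=\lim_{t\to\infty}\big[\,b\log(1+g_t)+A-t\,\big]\qquad\text{uniformly in }\UH .
\]
By Example~\ref{X:stable}, $\log(1+\zeta)\in\Scl\cap\BF$, and hence $\log(1+g_t)\in\Scl$. By~\eqref{E:Mob}, $v$ satisfies condition~(d) of Theorem~\ref{T:cont}. It remains to apply Theorem~\ref{T:A}\,(i).
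\end{proof}

\end{document}
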